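\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}

\title[The variety of planes of an arbitrary smooth cubic fivefold]{The Albanese embedding of the variety of planes\\ of an arbitrary smooth cubic fivefold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Abel--Jacobi map embeds the scheme of planes $F_2(X)$ of every smooth cubic $5$-fold $X$ in the intermediate Jacobian, although $F_2(X)$ can be singular and reducible. We first extend to all $X$ the cotangent exact sequence and the Gauss embedding, which Mboro obtained for smooth $F_2(X)$. Injectivity then comes from a theorem of Riemann--Kempf type: at the difference of two disjoint planes the theta divisor has multiplicity $4$, and its tangent cone is a $4\times4$ determinant from which both planes can be recovered.
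\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The surface of lines of a smooth cubic $3$-fold has the tautological bundle as its tangent bundle and is embedded in the intermediate Jacobian, where the differences of lines fill a theta divisor (\cite{CG72,Bea82}). None of this requires the cubic to be general.

For a smooth complex cubic $5$-fold $X\subset\PP^6$, the intermediate Jacobian $J^5(X)$ is a principally polarised abelian variety of dimension $21$, and lines are replaced by planes. We view $\PP^6$ as the space of lines in $V\simeq\CC^7$ and identify a plane with a $3$-dimensional subspace $P\subset V$. Let
$$0\longrightarrow\mathcal Q_3\longrightarrow V^*\otimes\cO_{G(3,V)}\longrightarrow\mathcal E_3\longrightarrow0$$
be the tautological sequence. An equation $f$ of $X$ gives a section of $\Sym^3\mathcal E_3$, whose zero scheme $F_2(X)$ parametrises the planes in $X$. The choice of a base plane defines the Abel--Jacobi map $a\colon F_2(X)\to J^5(X)$. The basic result is due to Collino.

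\begin{theorem}[\cite{Col86}]\label{thm:collino}
The scheme $F_2(X)$ is non-empty and connected. If $X$ is general, $F_2(X)$ is a smooth irreducible surface, and $a$ is unramified and induces an isomorphism $\Alb(F_2(X))\simeq J^5(X)$.
\end{theorem}

Assuming that $F_2(X)$ is a smooth surface, Mboro derived a presentation of its cotangent bundle from the Lagrangian construction of Iliev and Manivel \cite{IM08}. Under the same assumption, his second theorem states that the Albanese map and the Gauss map are embeddings (\cite[Theorems 1.2 and 1.3]{Mbo23}). More recently, Liu \cite{Liu25} realised $F_2(X)$, for general $X$, as a component of a Bridgeland moduli space.

The smoothness assumption can fail badly. The Fermat cubic has $63$ hyperplane sections which are cones over a smooth cubic $3$-fold. Each contributes to $F_2(X)$ a surface of degree $45$, and these exhaust the degree $2835$ of $F_2(X)$. We know of no earlier embedding theorem which covers singular $F_2(X)$. In this note we remove the assumption altogether.

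Section \ref{sec:cot} deals with the cotangent sheaf.

\begin{theorem}\label{thm:cot}
Let $X$ be any smooth cubic $5$-fold.
\begin{enumerate}
\item $F_2(X)$ is a reduced local complete intersection surface, and there is an exact sequence
$$0\longrightarrow\mathcal Q_3^*|_{F_2(X)}\longrightarrow\Sym^2\mathcal E_3|_{F_2(X)}\longrightarrow\Omega_{F_2(X)}\longrightarrow0$$
whose first map is $v\mapsto\partial_vf|_P$.
\item $\Omega_{F_2(X)}$ is ample if and only if no section of $X$ by a $\PP^4$ is a cone with vertex a line. This holds outside a subset of codimension at least $9$ in the space of cubics.
\end{enumerate}
\end{theorem}

Part (2) is the analogue of a result of Roulleau on cubic $3$-folds \cite{Rou09}. Our main theorem is the following. In it, the Nash blow-up of $F_2(X)$ is the closure of the graph of the Gauss map $P\mapsto da(T_PF_2(X))$ over the smooth locus. It equals $F_2(X)$ when the latter is smooth.

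\begin{theorem}\label{thm:main}
Let $X$ be any smooth cubic $5$-fold.
\begin{enumerate}
\item The Abel--Jacobi map $a\colon F_2(X)\to J^5(X)$ is a closed embedding.
\item It is the Albanese map of $F_2(X)$, \textit{i.e.}, it is universal among morphisms to abelian varieties.
\item The Gauss map is a closed embedding of the Nash blow-up of $F_2(X)$ in $G(2,T_0J^5(X))$.
\end{enumerate}
\end{theorem}

Parts (2) and (3) are proven in Section \ref{sec:gauss}. The difficult point is the injectivity of $a$, which we deduce in Sections \ref{sec:theta} and \ref{sec:diff} from a stronger statement. Regard $w\in\Sym^2V$ as a symmetric bilinear form on $V^*$, and put
$$W_f=\{w\in\Sym^2V,\ \langle w,\partial_vf\rangle=0\ \text{for all}\ v\in V\}.$$
This space has dimension $21$ unless $X_f=\{f=0\}$ is a cone, and $X_f$ is smooth exactly when $W_f$ contains no tensor of rank $1$. In that case, by \cite{Gri69}, the residues
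$$\omega_A=\Res\frac{A\,\Omega}{f^3},\qquad A\in\Sym^2V^*,$$
where $\Omega$ generates $H^0(K_{\PP^6}(7))$, identify $\Sym^2V^*/\langle\partial_vf\rangle$ with $H^{3,2}(X_f)=F^3H^5(X_f)$. Hence $T_0J^5(X_f)=W_f$. To two planes $P,Q$ we attach the quartic form, well defined up to a scalar,
$$\phi_{P,Q}(w)=\det\left(w|_{P^\perp\times Q^\perp}\right).$$
Finally, $J^5(X)$ has a distinguished symmetric theta divisor $\Theta_X$, recalled in Section \ref{sec:theta}.

\begin{theorem}\label{thm:diff}
Let $P,Q$ be disjoint planes in any smooth cubic $5$-fold $X=X_f$.
\begin{enumerate}
\item $\Theta_X$ has multiplicity $4$ at $a(P)-a(Q)$, with tangent cone $\{\phi_{P,Q}=0\}\subset W_f$.
\item If $P',Q'\subset X$ are planes with $a(P')-a(Q')=a(P)-a(Q)$, then $\{P',Q'\}=\{P,Q\}$.
\end{enumerate}
\end{theorem}

The model for (1) is Kempf's description of tangent cones for Jacobians \cite{Kem73}. To prove it, we show that the leading Taylor term of the theta function at $a(P)-a(Q)$ has degree $0$ in the coefficients of $f$. It is therefore the same for all cubics containing $P$ and $Q$, however special. Comparing weights of theta functions with the degree of a discriminant is the method behind Klein's formula for plane quartics (see \cite{LRZ10}). The non-vanishing that we need comes from the $35$-nodal Segre cubic. The corresponding degeneration of cubic $3$-folds was studied in \cite{Gwe05}; see also \cite{EGS25}.

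\begin{remark}
In \cite[Proposition 3.5]{Mbo23}, the injectivity of the Albanese map is inferred from that of $P\mapsto da(T_PF_2(X))$. This inference does not exclude two branches of the image meeting with different tangent planes. We do not use it, and our argument also supplies this step when $F_2(X)$ is smooth.
\end{remark}

\section{Cotangent sheaf exact sequence}\label{sec:cot}

Let $U\subset\Sym^3V^*$ be the set of equations of smooth cubics, and let
$$\mathcal F=\{(f,P)\in U\times G(3,V),\ P\subset X_f\}.$$
This variety is open in a vector bundle over $G(3,V)$, hence smooth and irreducible. Let $\kappa\colon\mathcal Q_3^*\to\Sym^2\mathcal E_3$ be the map $v\mapsto\partial_vf|_P$ on $\mathcal F$.

\begin{lemma}\label{lem:coker}
We have $\Omega_{\mathcal F/U}\simeq\Coker(\kappa)$.
\end{lemma}

\begin{proof}
Let $p$ be the projection of the universal plane to $\mathcal F$, and $K_p$ its relative canonical bundle. Let $N$ and $N'=p^*\mathcal Q_3^*(1)$ be the normal bundles of the planes in the cubics and in $\PP^6$. The conormal sequence gives exact sequences
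\begin{equation}\label{eq:wedge}
0\longrightarrow\wedge^{j-1}N^*(-3)\longrightarrow\wedge^jN'^*\longrightarrow\wedge^jN^*\longrightarrow0.
\end{equation}
For $j=1$, tensor by $K_p$ and apply $R^2p_*$. By relative duality, $R^2p_*(N^*\otimes K_p)$ is the cokernel of the differential $\Sym^3\mathcal E_3^*\to\Omega_{G(3,V)}$ of the equations of $\mathcal F$. So it is $\Omega_{\mathcal F/U}$.

For $j=2$, tensor by $K_p(3)$. The middle term is $\cO(-2)^{\oplus6}$ on each plane, so
$$R^1p_*\left(\wedge^2N^*\otimes K_p(3)\right)\simeq R^2p_*(N^*\otimes K_p).$$
For $j=3$, tensor by $K_p(6)$. By adjunction we get
$$0\longrightarrow\wedge^2N^*\otimes K_p(3)\longrightarrow p^*\mathcal Q_3^*\xrightarrow{v\mapsto\partial_vf}\cO(2)\longrightarrow0,$$
whence $R^1p_*(\wedge^2N^*\otimes K_p(3))\simeq\Coker(\kappa)$.
\end{proof}

\begin{lemma}\label{lem:reduced}
For $X$ smooth, $F_2(X)$ is a reduced local complete intersection surface. Its smooth locus is the set where $\kappa$ has rank $4$.
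\end{lemma}

\begin{proof}
Being cut out by $10$ equations in a $12$-fold, $F_2(X)$ has dimension at least $2$ everywhere. Since $X$ is smooth, the conics $\partial_vf|_P$ have no common zero, so $\kappa$ has rank $3$ or $4$ at $P$. In rank $4$, Lemma \ref{lem:coker} shows that $F_2(X)$ is smooth of dimension $2$ at $P$.

In rank $3$, let $v$ span the kernel. Three conics without a common zero have no linear syzygy, so $T_PF_2(X)=\Hom(P,\CC v)$. Suppose that this happens along an irreducible subvariety of dimension at least $2$. By generic smoothness, the union of the corresponding planes is a $3$-fold, with tangent space $P+\CC v$ at a general point. Infinitely many of the planes pass through that point, and they all lie in the tangent $\PP^3$. So the $3$-fold is a $\PP^3$. This is impossible, because by the Lefschetz theorem every $3$-fold in $X$ has degree divisible by $3$.

Thus $F_2(X)$ has pure dimension $2$ and is generically smooth. As a local complete intersection it is then reduced.
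\end{proof}

\begin{proposition}\label{prop:tangent}
Through Lemma \ref{lem:coker}, the codifferential of $a$ is the restriction $A\mapsto A|_P$, up to a non-zero constant. In particular, $a$ is unramified, and at every point
\begin{equation}\label{eq:tangent}
da\left(T_PF_2(X_f)\right)=W_f\cap\Sym^2P.
\end{equation}
\end{proposition}

\begin{proof}
At a smooth point $P$ of $F_2(X)$, the codifferential is the natural map
$$H^2(X,\Omega^3_X)\longrightarrow H^2(P,K_P\otimes N^*)$$
(see \cite[Vol.~I, Section 12.1]{Voi02}). By \cite{CaG80}, $A\mapsto\omega_A$ is, up to a non-zero constant, the composite
$$H^0(\Omega^5_X(6))\longrightarrow H^1(\Omega^4_X(3))\longrightarrow H^2(\Omega^3_X)$$
of connecting maps of twists of the sequences $0\to\Omega_X^{j+1}(-3)\to\Omega^{j+2}_{\PP^6}|_X\to\Omega^{j+2}_X\to0$, for $j=3,2$. Restricted to $P$, these sequences map onto the sequences \eqref{eq:wedge} tensored by $K_P$. The isomorphism of Lemma \ref{lem:coker} is the composite of the corresponding connecting maps. This proves the assertion where $\kappa$ has rank $4$.

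To reach the other points, use the Abel--Jacobi invariant of $3P$ minus a linear section of $X$. It is a holomorphic map on $\mathcal F$, equal to $3a$ on each fibre up to a translation. The map $\kappa$ drops rank in codimension $3$ in the smooth variety $\mathcal F$, so $\Coker(\kappa)$ is torsion-free. The formula for the relative codifferential therefore holds on all of $\mathcal F$, hence on every fibre.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cot}]
(1) This follows from Lemmas \ref{lem:coker} and \ref{lem:reduced}. The first map is injective because it is so on a dense open subset of a reduced scheme.

(2) By Proposition \ref{prop:tangent}, $\Omega_{F_2(X)}$ is generated by $W_f^*$. It is ample if and only if the resulting map from its projectivisation to the space of lines in $W_f$ is finite. By \eqref{eq:tangent}, the fibre over $w$ consists of the planes of $X$ containing the image of $w\colon V^*\to V$. It can be infinite only if this image has dimension $2$.

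Let $\ell\subset X$ be a line. The planes of $X$ through $\ell$ lie in the intersection $K$ of the tangent hyperplanes along $\ell$. Every pencil in $\Sym^2\ell$ contains a tensor of rank $1$, so $W_f\cap\Sym^2\ell$ has dimension $0$ or $1$, and $K$ is a $\PP^3$ or a $\PP^4$ accordingly. If infinitely many planes of $X$ contain $\ell$, they sweep out a $3$-fold in $X\cap K$, of degree divisible by $3$. Then $K$ is a $\PP^4$, so that $W_f\cap\Sym^2\ell\neq0$, and $X\cap K$ is a cone with vertex $\ell$. Conversely, such a cone contains infinitely many planes through its vertex. This proves the criterion. The flags $\ell\subset\PP^4$ depend on $16$ parameters, and each imposes $35-10=25$ conditions on $f$, which gives the codimension.
\end{proof}

\section{Gauss map and Albanese variety of $F_2(X)$}\label{sec:gauss}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
By \eqref{eq:tangent}, a point of the Nash blow-up is a pair $(P,T)$, where $T\subset W_f\cap\Sym^2P$ has dimension $2$. As $T$ contains no tensor of rank $1$, it does not lie in $\Sym^2\ell$ for any $\ell\subsetneq P$. So the contraction $T\otimes V^*\to V$ has image $P$. On the reduced image of the Nash blow-up in $G(2,W_f)$, this contraction has constant rank $3$. Its image defines a morphism to $G(3,V)$, which provides an inverse of the Gauss map.
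\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Let $B\subset U$ be a small ball around $f$, so that $\mathcal F_B$ retracts onto $F=F_2(X_f)$. Let $B^\circ\subset B$ be the locus of smooth fibres and $F'$ a general fibre. Since $\mathcal F_B$ is a manifold, $\pi_1(\mathcal F_{B^\circ})\to\pi_1(\mathcal F_B)$ is onto. By Lemma \ref{lem:reduced}, we may assume that $\mathcal F_B\to B$ has a section. The group $\pi_1(\mathcal F_{B^\circ})$ is generated by $\pi_1(F')$ and by loops in this section, and the latter are trivial in $\mathcal F_B$. So the first map in
$$H_1(F',\ZZ)\longrightarrow H_1(F,\ZZ)\xrightarrow{\ a_*\ }H_1(J^5(X_f),\ZZ)$$
is onto. The composite is an isomorphism modulo torsion by Theorem \ref{thm:collino}, hence so is $a_*$.

A morphism $b$ from $F$ to an abelian variety induces a morphism of mixed Hodge structures on $H_1$. There is thus a unique homomorphism $\beta$ on $J^5(X_f)$ such that $b-\beta\circ a$ is zero on $H_1(F,\ZZ)$. This difference lifts to the universal cover of the target. It is constant, since $F$ is compact, connected and reduced.
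\end{proof}

\section{Theta divisor near the discriminant}\label{sec:theta}

By \cite[Th\'eor\`eme 4]{Bea86}, the monodromy of cubic $5$-folds preserves a quadratic form $q\colon H_5(X,\ZZ)\to\ZZ/2$ with $q(x+y)=q(x)+q(y)+x\cdot y$. The vanishing cycles $\delta$ generate $H_5(X,\ZZ)$ and are conjugate up to sign, so they are primitive. The Picard--Lefschetz formula then gives $q(\delta)=1$.

Choose a symplectic basis $(\alpha_i,\beta_i)$ and put $\Lambda=\bigoplus\ZZ\alpha_i$. Identify $w\in W_f$ with the element $z\in\Lambda_\CC$ such that $\int_z\omega_A=\langle w,A\rangle$ for all $A$. Let $\tau\in\Sym^2\Lambda_\CC$ be the period matrix, and $\epsilon=\frac12\sum q(\beta_i)\alpha_i$. The theta function with characteristic $q$ is
$$\theta(z)=\sum_m\exp\big(\pi i\,\tau(m,m)+2\pi i\,m(z+\epsilon)\big),$$
where $m\in\frac12\Lambda^*$ and $2m\equiv q|_\Lambda\pmod 2$. Its divisor $\Theta_X$ is symmetric and independent of the basis. Put
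$$D(f)=\frac{\det\big(\int_{\alpha_i}\omega_{A_j}\big)}{\det(\partial_0f,\dots,\partial_6f,A_1,\dots,A_{21})},$$
where the $A_j$ complete the partial derivatives to a basis of $\Sym^2V^*$. By the theta transformation formula (\cite[Section 8.6]{BL04}), a change of symplectic basis multiplies the function $\theta^8/D^4$ on $W_f$ by the exponential of a quadratic form.

Let $\Delta$ be the discriminant, an irreducible polynomial of degree $7\cdot2^6=448$. Let $U_1$ be the set of cubic forms which are smooth or have a single node. Its complement has codimension at least $2$.

\subsection*{Nodal cubics}
Suppose that $X_{f_0}$ has only nodes, and that they impose independent conditions on cubics. Near $f_0$, the critical values $t_n$ at the nodes $n$ are part of a coordinate system, and $\Delta$ is a unit times $\prod t_n$. Choose the symplectic basis so that $\Lambda$ contains all the vanishing cycles $\delta_n$. We use three facts.

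(a) \emph{The periods $\int_\gamma\omega_A$, for $\gamma$ orthogonal to all $\delta_n$, are holomorphic at $f_0$. For $\gamma=\delta_n$ the value at $f_0$ is $c_nA(n)$, with $c_n\neq0$.} Indeed, $\gamma$ can be represented outside the Milnor balls, so the period is the integral of $A\Omega/f^3$ over a fixed tube. In local coordinates with $f_0=\sum_1^6y_i^2$ and $A\Omega=g(y)\,dy$, the integral of $g\,dy/df_0$ over the vanishing sphere in $\{f_0=t\}$ is $I(t)=c\,g(0)t^2+O(t^3)$ with $c\neq0$. The period is $\frac12I''(t)$.

(b) \emph{We have $\tau=\tau_0+\sum_n\frac{\log t_n}{2\pi i}\,\delta_n\otimes\delta_n$, with $\tau_0$ holomorphic at $f_0$.} This is the Picard--Lefschetz formula together with the nilpotent orbit theorem \cite{Sch73}.

(c) \emph{The function $\Delta^{-1/8}\theta$ is holomorphic at $f_0$, with value}
\begin{equation}\label{eq:limit}
\sum_{m(\delta_n)=\pm1/2\ \text{for all}\ n}C_m\,e^{2\pi i\,m(z)},\qquad C_m\neq0.
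\end{equation}
Indeed, $m(\delta_n)\in\frac12+\ZZ$, and by (b) the term of index $m$ in $\Delta^{-1/8}\theta$ is a unit times $\prod t_n^{m(\delta_n)^2/2-1/8}$. The exponents are non-negative integers. Convergence across $t_n=0$ follows from the maximum principle.

\subsection*{The Segre cubic}
Take $V=\{x\in\CC^8,\ \sum x_i=0\}$ and $f_0=\sum x_i^3$. The singularities are $35$ nodes $n_T$, indexed by the triples $T\subset\{1,\dots,7\}$: the vector $n_T$ has coordinates $1$ on $T\cup\{8\}$ and $-1$ elsewhere. For $i\le7$, the linear form $u_i=(x_i+x_8)/2$ takes the value $1$ at $n_T$ if $i\in T$, and $0$ otherwise. The cubics $u_iu_ju_k$ show that the nodes impose independent conditions.

Let $\mathcal A$ be the space of functions $T\mapsto A(n_T)$, for $A\in\Sym^2V^*$. It consists of the polynomials of degree at most $2$ in the $u_i$, and is spanned by the $21$ functions $u_iu_j$ with $i<j$, because at the nodes
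\begin{equation}\label{eq:relations}
u_i^2=u_i,\qquad 2u_i=\sum_{j\neq i}u_iu_j,\qquad 3=\sum_{i<j}u_iu_j.
\end{equation}

\begin{lemma}\label{lem:segre}
The vanishing cycles $\delta_T$ generate a primitive sublattice $\Lambda$ of rank $21$. They can be oriented so that, when linear forms on $\Lambda$ are regarded as functions of $T$, we have $\Lambda^*_\CC=\mathcal A$ and $1\in\Lambda^*$.
\end{lemma}

\begin{proof}
(1) Consider the following $21$ triples and $21$ functions:
$$\begin{array}{cccc}
\{i,j,7\},\ i<j\le6;&\{i,5,6\},\ i\le4;&\{1,2,6\};&\{1,2,3\};\\
u_iu_j;&(1-u_7)u_i;&(1-u_7)(1-u_5);&(1-u_7)(1-u_6).
\end{array}$$
Each function equals $1$ on its own triple and $0$ on the earlier ones. So the evaluation matrix is unimodular, and $\dim\mathcal A=21$.

(2) For distinct $i,j,k\le8$, let $\chi_{ijk}\in\mathcal A$ be the indicator function $\frac14(1+x_ix_j+x_jx_k+x_kx_i)$ of the five nodes with $x_i=x_j=x_k$. We construct a cycle $\gamma$ on a nearby smooth cubic with $|\gamma\cdot\delta_T|=\chi_{ijk}(T)$ for all $T$.

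By symmetry, take $\{i,j,k\}=\{1,2,3\}$. Let $\zeta$ be a primitive cube root of $1$, and write $x_r=s+\zeta^r\xi+\zeta^{2r}\eta$ for $r\le3$. In the chart $s=1$, which contains all the nodes, write $x_{3+r}=2z_r-1$ for $1\le r\le5$. In terms of the elementary symmetric functions of the $z_r$, we have $e_1=1$ and
$$f_0/3=8e_3(z)+g(\xi,\eta),\qquad g=\xi^3+\eta^3+6\xi\eta.$$
At the five nodes in question, $\xi=\eta=0$ and $z$ is a coordinate vector. At the other thirty, $e_3=-1$. The critical values of $g$ are $0$ and $8$. Let $\mathbb D\subset\CC^2$ be the Lefschetz thimble of $g$ at the origin over $(-\infty,0]$. For small $t>0$, put
$$\gamma=\{(z,y)\in\RR^5\times\mathbb D,\ e_1(z)=1,\ e_2(z)>0,\ 8e_3(z)+g(y)=t\}.$$
On $\gamma$ we have $\sum z_r^2=1-2e_2<1$, and $e_2^2\ge2e_3\ge t/4$ by Newton's inequality. So $\gamma$ is compact. As a regular level set, it is a closed oriented $5$-manifold in the smooth cubic $\{f_0=3ts^3\}$. It avoids the Milnor balls of the thirty nodes, since $e_3>0$ on it.

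Near $z=(1,0,0,0,0)$, put $z'=(z_2,\dots,z_5)$. Then $e_3(z)=e_2(z')+O(|z'|^3)$ has signature $(1,3)$, and the sign of $e_2(z)=e_1(z')+O(|z'|^2)$ selects one half of the positive cone. So there are Morse coordinates in which the cubic is $y_0^2-y_1^2-\dots-y_5^2=t$ and $\gamma$ is the real sheet $y_0>0$. The vanishing sphere is given by $y_0\in\RR$ and $y_1,\dots,y_5\in i\RR$. It meets $\gamma$ transversally in one point, as required.

(3) Let $M\subset\ZZ^{35}$ be the image of $H_5(X_f,\ZZ)$ under $\gamma\mapsto(\gamma\cdot\delta_T)_T$. The $\delta_T$ span an isotropic subspace, so $M$ has rank at most $21$. By (a), $M_\CC$ contains the vectors $(c_TA(n_T))_T$, and by (1) it consists of them.

A function $h\in\mathcal A$ supported on the support of $\chi_{ijk}$ is a multiple of $\chi_{ijk}$. To see this, take $k=8$ by symmetry, and let $i,i',j,j',l,l'\le7$ be distinct. Since $h$ has degree at most $2$, its alternating sum over the eight triples with one element in each of $\{i,i'\}$, $\{j,j'\}$, $\{l,l'\}$ vanishes. This reads $h(\{i,j,l\})=h(\{i,j,l'\})$.

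Applying this to the cycles of (2), we get $c_T=\pm c_{T'}$ whenever $T$ and $T'$ share two elements, hence for all $T,T'$. Orient the $\delta_T$ so that all the $c_T$ are equal. Then $M_\CC=\mathcal A$, and $M$ contains all the $\chi_{ijk}$.

(4) For $i,j,k\le7$ we have $\chi_{ij8}=u_iu_j$ and
$$\chi_{ijk}=1-u_i-u_j-u_k+u_iu_j+u_ju_k+u_ku_i.$$
Modulo $M$, all the $u_i$ are thus equal to one class $u$, with $3u=1$. By \eqref{eq:relations}, also $2u=0$ and $3=0$. Hence $u=9u-8u=0$, and $M$ contains every integral polynomial of degree at most $2$ in the $u_i$, in particular the constant $1$. By (1), $21$ of the $\delta_T$ then form a basis of a primitive Lagrangian sublattice $\Lambda$. The others lie in $\Lambda^\perp=\Lambda$, and $\Lambda^*=M$.
\end{proof}

\begin{lemma}\label{lem:nonvanishing}
The function $D$ does not vanish at cubics with a single node. For $X$ general, $\Theta_X$ has multiplicity at most $7$ at the origin.
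\end{lemma}

\begin{proof}
By (a) and (b), $D$ vanishes at a one-nodal cubic if and only if some non-zero class $A\in W_f^*$ has zero limit periods on all of $\delta^\perp$. This condition is independent of the basis. The zero set of $D$ in $U_1$ is thus a well-defined hypersurface contained in $\{\Delta=0\}$, so it is empty or equal to $U_1\cap\{\Delta=0\}$. By (a) and Lemma \ref{lem:segre}, $D\neq0$ near the Segre cubic. So it is empty.

Choose a set $\Sigma$ of seven triples such that each pair in $\{1,\dots,7\}$ lies in exactly one of them. Checking on the $u_iu_j$, we find
$$\sum_{T\in\Sigma}m(\delta_T)=\frac15\sum_Tm(\delta_T)\qquad\text{for all}\ m\in\mathcal A.$$
At the Segre cubic, restrict \eqref{eq:limit} to the line $z=s\sum_{T\in\Sigma}\delta_T$. We get a combination of the eight functions $e^{\pi iks}$, with $k=\pm1,\pm3,\pm5,\pm7$. By the last identity, only the constant function $m=\frac12$ can contribute to $k=7$, and it does contribute by Lemma \ref{lem:segre}. A non-zero combination of eight exponentials vanishes to order at most $7$. We conclude by semicontinuity.
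\end{proof}

\subsection*{Degrees}
The next lemma will be used twice.

\begin{lemma}\label{lem:rigid}
Let $L\subset\Sym^3V^*$ be a linear subspace in which the equations of cones have codimension at least $9$. Let $L_1\subset L\cap U_1$ be a Zariski open subset, stable under scaling, whose complement in $L$ has codimension at least $2$. Let $\Phi(f,w)\neq0$ be a holomorphic function of $f\in L_1$ and $w\in W_f$, homogeneous in $w$, and homogeneous of degree $r$ in $f$. Then $r\ge0$. If $r=0$, then $\Phi(f,w)=\phi(w)$ for a unique polynomial $\phi$ on $\Sym^2V$.
\end{lemma}

\begin{proof}
The set $\{(f,w)\in L\times\Sym^2V,\ w\in W_f\}$ is defined by $7$ equations. Away from the cones it is a vector bundle of rank $21$, and over the cones it has dimension at most $\dim L+19$. So it is an irreducible complete intersection, smooth in codimension $1$, hence normal. The function $\Phi$ is defined outside codimension $2$, so it extends. Letting $s$ tend to $0$ in $\Phi(sf,w)=s^r\Phi(f,w)$ gives the result, with $\phi(w)=\Phi(0,w)$.
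\end{proof}

The cones depend on $56+6$ parameters, so the lemma applies to $L=\Sym^3V^*$.

Over $\PP(U_1)$, the intermediate Jacobians extend to a smooth family $\mathcal J$ of connected commutative Lie groups (\textit{cf.} \cite{Zuc76}). Near a one-nodal cubic, with $\alpha_1=\delta$, it is the quotient of $\Lambda_\CC$ by $\Lambda$ and the columns of $\tau$, the first column being dropped along the discriminant. By (c), the local equations $\Delta^{-1/8}\theta$ define a divisor $\Theta\subset\mathcal J$. Let $\mathcal W\subset\Sym^2V\otimes\cO$ be the bundle with fibres $W_f$. Since $D\neq0$ and $\omega_A$ has degree $-3$ in $f$, the bundle of Lie algebras of $\mathcal J$ is $\mathcal W(-3)$.

\begin{lemma}\label{lem:zero}
The restriction of $\cO(\Theta)$ to the zero section of $\mathcal J$ is $\cO(-21)$. For $f$ general, the lowest Taylor term of $\theta$ at $0$ is a non-zero multiple of $\det|_{W_f}$.
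\end{lemma}

\begin{proof}
Let $k$ be the multiplicity of $\Theta_X$ at $0$ for general $X$, and $\theta_k$ the term of degree $k$ of $\theta$. The function
$$\Phi(f,w)=\frac{\theta_k(w)^8}{D(f)^4\,\Delta(f)}$$
is independent of the symplectic basis and invariant under $SL(V)$. It is holomorphic over $U_1$ by (a), (c) and Lemma \ref{lem:nonvanishing}. Replacing $f$ by $sf$ multiplies the vector $z$ attached to $w$ by $s^3$, and $D$ by $s^{-63-7}$. So the degree of $\Phi$ in $f$ is
$$24k+280-448=24(k-7).$$
By Lemmas \ref{lem:nonvanishing} and \ref{lem:rigid}, $k=7$ and $\Phi$ is an $SL(V)$-invariant polynomial of degree $56$ in $w$. Hence $\Phi=c\det(w)^8$ with $c\neq0$.

The term of degree $7$ of a local equation of $\Theta$ is therefore a unit times $\det$. This term is a section of $\Sym^7\mathcal W^*\otimes\cO(21)\otimes0^*\cO(\Theta)$, while $\det$ is a section of $\Sym^7\mathcal W^*$. Their ratio trivialises $\cO(21)\otimes0^*\cO(\Theta)$.
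\end{proof}

\section{Differences of planes}\label{sec:diff}

We begin with two lemmas valid for every smooth cubic.

\begin{lemma}\label{lem:minors}
Let $f\in U$. For any two planes $P,Q$, the restriction of $\phi_{P,Q}$ to $W_f$ is non-zero, and the line it spans determines $\{P,Q\}$.
\end{lemma}

\begin{proof}
The gradient map $\nabla f\colon V\to V^*$ is finite. Hence
$$\Big\{(v_i)\in V^k,\ \sum v_i^2\in W_f\Big\}=\Big\{(v_i)\in V^k,\ \sum\nabla f(v_i)=0\Big\}$$
has dimension $7k-7$. The decompositions of a tensor of rank $k$ as a sum of $k$ squares form an orbit of $O(k)$, of dimension $\binom k2$. So the tensors of rank at most $3$ in $W_f$ form a set of dimension at most $11$, whereas in $\Sym^2V$ they form a variety of dimension $18$.

Let $I\subset\CC[\Sym^2V]$ be the ideal of $4\times4$ minors, and $I'$ the ideal of $W_f$. The quotient by $I$ is Cohen--Macaulay \cite{Kut74}, so the $7$ linear generators of $I'$ form a regular sequence on it. Thus $I\cap I'=II'$, which is zero in degree $4$. By the Cauchy--Binet formula, $\phi_{P,Q}\in I$. It is therefore enough to prove the lemma on $\Sym^2V$ instead of $W_f$. There we have
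$$\phi_{P,Q}(v_1^2+\dots+v_4^2)=\det\nolimits_{V/P}(v_1,\dots,v_4)\,\det\nolimits_{V/Q}(v_1,\dots,v_4).$$
The two factors are irreducible polynomials, which determine $P$ and $Q$.
\end{proof}

\begin{lemma}\label{lem:disjoint}
Every plane in a smooth cubic $5$-fold $X$ is disjoint from some other plane of $X$. Disjoint pairs are dense in $\mathcal F\times_U\mathcal F$.
\end{lemma}

\begin{proof}
The Pl\"ucker forms in $\wedge^3P^\perp$ vanish on all planes meeting $P$. As $F_2(X)$ is reduced, the first assertion will follow from $H^0(\mathcal I_{F_2(X)}(1))=0$. By the Koszul resolution, it suffices to show that
$$H^{k-1}\big(G(3,V),(\wedge^k\Sym^3\mathcal E_3^*)(1)\big)=0\qquad\text{for}\ 1\le k\le10.$$
The summands of $\wedge^k\Sym^3\mathcal E_3^*$ are Schur powers $\Gamma^\lambda\mathcal E_3^*$ with $|\lambda|=3k$ and $\lambda_1\le10$. By Bott's theorem, $(\Gamma^\lambda\mathcal E_3^*)(1)$ has cohomology only in degrees $0,4,8,12$. The first three cases require $\lambda_1\le1$, $\lambda_2\le2$ and $\lambda_3\le3$, respectively. For $k=1$ we have $\lambda=(3,0,0)$. For $k=5$ and $k=9$ we would get $15\le14$ and $27\le23$. This proves the vanishing.

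Every component of $\mathcal F\times_U\mathcal F$ has dimension at least $\dim U+24-20$. Pairs of planes meeting in a point, a line or a plane depend on $22$, $18$ or $12$ parameters, and impose $19$, $16$ or $10$ conditions on $f$. So they fill no component.
\end{proof}

Now fix disjoint planes $P,Q\subset\PP^6$, and let $L$ be the $64$-dimensional space of cubic forms vanishing on them. The vertex of a cone misses $P$ or $Q$, so the cones in $L$ depend on at most $46+6$ parameters. Let $L_1\subset L\cap U_1$ consist of the cubics which are smooth along $P\cup Q$.

The complement of $L_1$ in $L$ has codimension at least $2$. Indeed, a singularity at a given point of $P\cup Q$ imposes $4$ conditions. Moreover, $L\supset P^\perp\cdot Q^\perp\cdot V^*$ embeds $\PP^6\setminus(P\cup Q)$. By biduality, if the members singular on this open set form a hypersurface, a general one has a single singular point there, which is a node. Thus Lemma \ref{lem:rigid} applies to $L$ and $L_1$.

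The normal function $\nu=a(P)-a(Q)$ extends to a holomorphic section of $\mathcal J$ over $\PP(L_1)$, as in \cite{Zuc76}. Indeed, since the vanishing cycle is primitive, $P-Q$ bounds a chain which avoids the Milnor ball and varies continuously with $f$. Away from the node, the forms in $F^3$ representing the $\omega_A$ can be chosen to depend smoothly on $f$. Their integrals over the chain are thus bounded, and we conclude because $D\neq0$.

\begin{lemma}\label{lem:degree}
On a general line $B\subset\PP(L_1)$, the degree of $\nu^*\cO(\Theta)$ is $-21\pm9$.
\end{lemma}

\begin{proof}
(1) By Bertini's theorem, the total space $\mathcal X\subset\PP^6\times B$ of the pencil is smooth. Let $Z=(P-Q)\times B$, and let $h,t$ be the hyperplane classes of the two factors. The normal bundle of $P\times B$ in $\mathcal X$ has total Chern class $(1+h)^4/(1+3h+t)$. The coefficient of $h^2t$ is $-(27-24+6)=-9$. Hence $Z^2=-18$.

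(2) We show that $\deg\nu^*\cO(\Theta)-\deg0^*\cO(\Theta)=\pm\frac12Z^2$, which suffices by Lemma \ref{lem:zero}. Let $\mathcal X^\circ\to B^\circ$ be the smooth part of the pencil, and $\mathbb H$ the local system of the groups $H^5(X_f,\RR)$. Over $B^\circ$, the formula
$$\|\theta\|^2=(\det\operatorname{Im}\tau)^{1/2}\exp\big(-2\pi\,{}^t(\operatorname{Im}z)(\operatorname{Im}\tau)^{-1}\operatorname{Im}z\big)\,|\theta|^2$$
defines the usual metric on $\cO(\Theta)$. In the flat real coordinates $z=x+\tau y$, its Chern form is $\sum dx_i\wedge dy_i$ plus a form pulled back from $B^\circ$.

As the fibres of $\mathcal J$ are connected, $\nu$ is homotopic to a $C^\infty$ section $\nu'$ which vanishes near $B\setminus B^\circ$. Its derivative $d\nu'$ is a closed $\mathbb H$-valued $1$-form with compact support, and the difference of degrees is
$$\int_{B^\circ}\nu'^*\Big(\sum dx_i\wedge dy_i\Big)=\pm\frac12\int_{B^\circ}\langle d\nu'\wedge d\nu'\rangle.$$
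Lift $[d\nu']\in H^1_c(B^\circ,\mathbb H)$ to a class $\xi$ in the first step of the Leray filtration of $H^6_c(\mathcal X^\circ,\RR)$. By multiplicativity of the Leray spectral sequence, the last integral is $\pm\xi^2$.

The class of a normal function is the Leray class of its cycle (\cite[Vol.~II, Section 8.2]{Voi02}). So, after a change of sign if necessary, $\xi$ and $Z$ agree in $H^6(\mathcal X^\circ,\RR)$, and $Z-\xi$ comes from the groups $H_6$ of the singular fibres. Since the vanishing cycles are non-zero, these groups are generated by linear sections. Such classes are orthogonal to $\xi$, and also to $Z$ because $P-Q$ has degree $0$. Hence $(Z-\xi)(Z+\xi)=0$, that is, $\xi^2=Z^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:diff}]
Let $\mu$ be the multiplicity of $\Theta_{X_f}$ at $\nu(f)$ for $f\in L$ general. All disjoint pairs of planes are projectively equivalent, so the multiplicity is at least $\mu$ at every difference of disjoint planes.

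(1) \emph{We have $\mu\le4$. If $\mu=4$, the quartic term is not always the fourth power of a linear form.}

Take a general $(f,R)\in\mathcal F$. The web of conics $\partial_vf|_R$ is general, so by \eqref{eq:tangent} there is a tangent vector $u\in T_RF_2(X_f)\subset W_f$ of rank $3$. By Theorem \ref{thm:collino} and Lemma \ref{lem:disjoint}, there is an arc $R_s$ in $F_2(X_f)$, with $R_s\cap R=\emptyset$ for $s\neq0$, such that $x_s=a(R_s)-a(R)=su+O(s^2)$. By Lemma \ref{lem:zero},
$$\lim_{s\to0}s^{-7}\theta(x_s+sw)=c\det(u+w)=c'\det(w|_{R^\perp\times R^\perp})+O(|w|^5),\qquad c'\neq0.$$
The projection $W_f\to\Sym^2(V/R)$ is onto. Otherwise some $\partial_vf$ with $v\neq0$ would lie in $\Sym^2R^\perp$. For $v\in R$ this makes $v$ a singular point of $X_f$, and for $v\notin R$ it makes $\kappa$ drop rank. So the leading term on the right is a non-zero quartic on $W_f$ which is not a fourth power. Both claims follow by passing to the limit.

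(2) \emph{We have $\mu=4$, and the quartic term is independent of $f$.}

The term of order $\mu$ of $\Theta$ along $\nu$ is a non-zero holomorphic section $\Phi$ of
$$\Sym^\mu\mathcal W^*\otimes\cO(3\mu)\otimes\nu^*\cO(\Theta)$$
on $\PP(L_1)$. Contracting it with a general algebraic section of a high twist of $\Sym^\mu\mathcal W$, we get a non-zero holomorphic section of a twist of $\nu^*\cO(\Theta)$. By the theorems of Remmert--Stein and Chow, its divisor is algebraic. Lemma \ref{lem:degree} then gives $\nu^*\cO(\Theta)\simeq\cO(-21\pm9)$, and this isomorphism is unique up to a constant.

So $\Phi$ is a function as in Lemma \ref{lem:rigid}, of degree $r=3\mu-21\pm9$ in $f$. Since $r\ge0$ and $\mu\le4$, the sign is $+$, $\mu=4$ and $r=0$. Thus there is a quartic $\phi\neq0$ on $\Sym^2V$ such that $\Phi(f,w)=\phi(w)$ for \emph{all} $f\in L_1$.

(3) \emph{The quartic $\phi$ is a multiple of $\phi_{P,Q}$.}

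Let $G\subset GL(V)$ be the stabiliser of $\{P,Q\}$. It acts on $\mathcal J$ over $\PP(L_1)$, preserves $\Theta$, and sends $\nu$ to $\pm\nu$. As $\Theta$ is symmetric, the uniqueness in (2) shows that $G$ acts on $\phi$ by a character.

Write $V=P\oplus Q\oplus\CC v_0$, and let $\ell$ be the linear form vanishing on $P\oplus Q$ with $\ell(v_0)=1$. If $b=w(\ell,\ell)\neq0$, a unipotent element $v_0\mapsto v_0+v$ of $G$, with $v\in P\oplus Q$, brings $w$ to the form $bv_0^2+\bar w$, with $\bar w\in\Sym^2(P\oplus Q)$. So $\phi$ is determined by its values on such tensors. Scaling $v_0$ shows that these values are $b^{4-j}\psi(\bar w)$, with $\psi$ of some degree $j\le4$.

The group $GL(P)\times GL(Q)$ acts on $\psi$ by a character, which has the form $(\det_P\det_Q)^d$ because $G$ can exchange $P$ and $Q$. Hence $2j=6d$, and $d$ is $0$ or $1$. If $d=0$, then $\phi$ is a multiple of $w(\ell,\ell)^4$, contrary to (1). If $d=1$, the first fundamental theorem of invariant theory expresses $\psi$ by contracting three copies of $\bar w$ with one volume form on $P$ and one on $Q$. The symmetric blocks of $\bar w$ contribute nothing, so $\psi$ is a multiple of the determinant of the block in $P\otimes Q$. This gives $\phi=c\,\phi_{P,Q}$ with $c\neq0$.

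By Lemma \ref{lem:minors}, $\phi$ is non-zero on $W_f$ for every smooth $f\in L$. This proves the first assertion of the theorem.

(4) By Lemma \ref{lem:minors}, the line $\CC\phi_{P',Q'}|_{W_f}$ varies continuously with $(f,P',Q')\in\mathcal F\times_U\mathcal F$. So the following property is closed: $\Theta_{X_f}$ has multiplicity at least $4$ at $a(P')-a(Q')$, and its quartic term there lies in this line. It holds for disjoint pairs, hence for all pairs by Lemma \ref{lem:disjoint}. If $a(P')-a(Q')=a(P)-a(Q)$, it follows that $\phi_{P,Q}$ and $\phi_{P',Q'}$ are proportional on $W_f$. Lemma \ref{lem:minors} gives $\{P',Q'\}=\{P,Q\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Suppose that $a(P)=a(P')$. By Lemma \ref{lem:disjoint}, there is a plane $Q\subset X$ disjoint from $P$. Theorem \ref{thm:diff} gives $\{P',Q\}=\{P,Q\}$, so $P'=P$. Thus $a$ is injective. It is proper, and unramified by Proposition \ref{prop:tangent}, so it is a closed embedding.
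\end{proof}

\begin{remark}
Disjointness cannot be dropped from Theorem \ref{thm:diff}(2). If $R+P+Q'$ and $R+Q+P'$ are two sections of $X$ by a $\PP^3$, made of five distinct planes, then $a(P)-a(Q)=a(P')-a(Q')$. Here $P$ and $Q$ meet, since each contains a line of $R$. We have not determined all the fibres of the difference map over pairs of planes which meet. Nor do we know whether a difference of disjoint planes can be a $2$-torsion point.
\end{remark}

\end{document}
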